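\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\e}{{\rm e}}
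\newcommand{\I}{{\rm i}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Discrete approximations to Dirac--Coulomb operators and sharp rates of norm resolvent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study finite difference approximations, with a Wilson term, to Dirac operators on $\bR^d$, $d\in\{2,3\}$, whose potentials have Coulomb singularities. For an explicit discretization of the potential we prove norm resolvent convergence to the distinguished self-adjoint extension, for every coupling $\nu$ up to and including the critical value $\kappa=(d-1)/2$. Let $h$ be the mesh size and $\gamma=\sqrt{\kappa^2-\nu^2}$. The error is of order $h$, $h\log^2(1/h)$, $h^{2\gamma}$, or $1/\log(1/h)$, according as $\gamma>\frac12$, $\gamma=\frac12$, $0<\gamma<\frac12$, or $\gamma=0$. All four rates are attained by the Coulomb potential, and for $\nu>\kappa$ the resolvents have no norm limit. For a general class of discretizations of the Coulomb potential, convergence holds for all but finitely many subcritical couplings, and exceptions do occur. For bounded potentials in dimensions one to three we obtain the rate $h$ without any regularity if cell averages are used, and the rate $h^\theta$ for point values of a $\theta$-H\"older continuous potential.
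\end{abstract}

\section{Introduction}

A finite difference model reproduces the spectrum of a Dirac operator if its resolvent converges in norm as the mesh size $h$ tends to zero. Cornean, Garde, and Jensen~\cite{CGJ2} identified models with this property. Their error is $O(h)$ for the free operator, and $O(h^{\theta'})$ with some $\theta'<\theta$ when a bounded $\theta$-H\"older continuous potential is added.

This leaves out the Coulomb potential. It scales like a derivative, so it is as strong as the kinetic energy at the scale of the mesh. Moreover, the continuous operator may have many self-adjoint realizations, and the discrete model has to select the right one. In this paper we prove convergence in the whole range of couplings and determine the exact order of the error. We also remove the loss in the exponent for bounded potentials.

We begin with the spaces. Let $\cH=L^2(\bR^d)\otimes\bC^N$, with $N=2$ for $d=1,2$ and $N=4$ for $d=3$. We identify $\cH_h=\ell^2(h\bZ^d)\otimes\bC^N$ with the subspace of $\cH$ consisting of the functions that are constant on each cell $hk+[-\frac h2,\frac h2)^d$, $k\in\bZ^d$, and write $u(k)$ for the value on that cell. The orthogonal projection $P_h$ onto $\cH_h$ takes cell averages.

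The free Dirac operator with mass $m\geq0$ is
\[
H_0=D+m\beta,\qquad D=-\I\alpha\cdot\nabla .
\]
In terms of the Pauli matrices, $\alpha_j=\sigma_j$ and $\beta=\sigma_3$ for $d=1,2$, while $\alpha_j=\sigma_1\otimes\sigma_j$ and $\beta=\sigma_3\otimes1$ for $d=3$. The discrete operator is $H_{0,h}=D_h+m\beta$, where $D_h$ is the Fourier multiplier on $\cH_h$ with symbol $h^{-1}g(h\xi)$, and $g$ is either of
\begin{equation}\label{symbols}
g^{\rm s}(\xi)=\sum_{j=1}^d(\alpha_j\sin\xi_j+\beta s_j),\qquad
g^{\rm fb}(\xi)=g^{\rm s}(\xi)-\frac{\I}{2}\sum_{j=1}^d\beta\alpha_js_j,
\end{equation}
with $s_j=4\sin^2(\xi_j/2)$. For $d=1$ the term $\beta s_1$ is omitted from $g^{\rm fb}$. These are exactly the symmetric and forward-backward models of~\cite[Theorem~1.1]{CGJ2}. Given a potential $V$ and a discretization $V_h$, we write
\[
H=H_0+V,\quad H_h=H_{0,h}+V_h,\quad R(z)=(H-z)^{-1},\quad R_h(z)=(H_h-z)^{-1}P_h .
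\]
All potentials are measurable, with values in the self-adjoint $N\times N$ matrices. The first result concerns bounded potentials.

\begin{theorem}\label{thmB}
Let $d\in\{1,2,3\}$, let $V$ be bounded, and let $K\subset\bC\setminus\sigma(H)$ be compact. The following estimates hold for all $z\in K$ and all sufficiently small $h$.
\begin{enumerate}[\rm(i)]
\item If $V_h(k)$ is the average of $V$ over the $k$'th cell, then $\norm{R_h(z)-R(z)}\leq Ch$.
\item If $V$ is H\"older continuous with exponent $\theta\in(0,1]$ and $V_h(k)=V(hk)$, then $\norm{R_h(z)-R(z)}\leq Ch^{\theta}$.
\end{enumerate}
\end{theorem}

For singular potentials we take $d\in\{2,3\}$ and put $\kappa=(d-1)/2$. The singularities form a non-empty set $X\subset\bR^d$, possibly infinite, whose points have mutual distances bounded from below by a positive constant. Their position relative to the mesh is arbitrary. Let $\delta(x)=\operatorname{dist}(x,X)$.

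\begin{assumption}\label{assV}
$V=V_{\rm s}+V_{\rm b}$, where $V_{\rm b}$ is bounded, $\abs{V_{\rm s}}\leq\nu/\delta$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $V_{\rm s}$ is scalar, i.e.\ a real function times the identity, and $0<\nu\leq\kappa$. We then put $\gamma=\sqrt{\kappa^2-\nu^2}$.
\item $V_{\rm s}$ is matrix-valued and $0<\nu<\kappa$. We then put $\gamma=\kappa-\nu$.
\end{enumerate}
\end{assumption}

Now $H$ denotes the distinguished self-adjoint realization of $H_0+V$. It is the norm resolvent limit as $\rho\to0$ of $H_0+V^\rho$, where
\[
V^{\rho}=\frac{\delta}{\delta+\rho}\,V_{\rm s}+V_{\rm b};
\]
see Proposition~\ref{propH} and Remark~\ref{remcut}. The discrete potential is required to be slightly softened at the singularities.

\begin{assumption}\label{assW}
$V_h(k)$ is the average over the $k$'th cell of a potential $W_h$ such that
\begin{align}
\abs{W_h}&\leq\frac{\kappa}{\delta+3h}+C,\label{A1}\\
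\abs{W_h-V}&\leq Ch(1+\delta^{-2}),\label{A2}
\end{align}
with $C$ independent of $h$.
\end{assumption}

One can always take $W_h=V^{3h}$. For the Coulomb potential one can also take point values:
\begin{equation}\label{coulomb}
V(x)=-\frac{\nu}{\abs{x}},\qquad V_h(k)=-\frac{\nu}{\abs{hk}+4h}.
\end{equation}
Indeed, $\abs{x}+3h\leq\abs{hk}+4h\leq\abs{x}+5h$ on the $k$'th cell. Define
\[
\eps(h)=\begin{cases}
h,&\gamma>\frac12,\\
h\log^2(1/h),&\gamma=\frac12,\\
h^{2\gamma},&0<\gamma<\frac12,\\
1/\log(1/h),&\gamma=0.
\end{cases}
\]
The following is our main result.

\begin{theorem}\label{thmC}
Let Assumptions~{\rm\ref{assV}} and~{\rm\ref{assW}} hold, and let $K\subset\bC\setminus\sigma(H)$ be compact. Then there are $C,h_0>0$ such that $K\cap\sigma(H_h)=\emptyset$ and
\begin{equation}\label{main}
\norm{R_h(z)-R(z)}\leq C\eps(h)
\end{equation}
for all $z\in K$ and $h\in(0,h_0]$.
\end{theorem}

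For scalar singularities in dimension three, the rate $h$ of the free operator thus persists for $\nu<\sqrt3/2$. In dimension two the rate is $h^{\sqrt{1-4\nu^2}}$ for $0<\nu<\frac12$. The next theorem shows that in case~(a) neither the rates nor the range of couplings can be improved.

\begin{theorem}\label{thmS}
Let $V$ and $V_h$ be given by~\eqref{coulomb}.
\begin{enumerate}[\rm(i)]
\item Let $0<\nu\leq\kappa$, $\gamma=\sqrt{\kappa^2-\nu^2}$, and $z\notin\sigma(H)$. Then there is $c>0$ such that $\norm{R_h(z)-R(z)}\geq c\,\eps(h)$ for all sufficiently small $h$.
\item Let $\nu>\kappa$ and $z\in\bC\setminus\bR$. Then $R_h(z)$ does not converge in norm to any operator as $h\to0$.
\end{enumerate}
\end{theorem}

The last result describes what happens when~\eqref{A1} is dropped. It covers plain cell averages of $1/\abs{x}$, point values on a shifted mesh, and point values with an arbitrary non-negative value at the origin.

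\begin{theorem}\label{thmE}
Let $w\colon\bZ^d\to[0,\infty)$ satisfy $w(k)=\abs{k}^{-1}+O(\abs{k}^{-2})$ as $\abs{k}\to\infty$. Let $V(x)=-\nu/\abs{x}$ and $V_h(k)=-\nu w(k)/h$. There is a finite set $\cE\subset(0,\kappa)$, depending only on $w$ and $g$, with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\nu\in(0,\kappa)\setminus\cE$, then~\eqref{main} holds with $\gamma=\sqrt{\kappa^2-\nu^2}$.
\item If $\nu\in\cE$ and $z\in\bC\setminus\bR$, then $R_h(z)$ does not converge in norm to $R(z)$.
\item $\cE$ is non-empty if $w(0)$ is sufficiently large. It is empty if $w$ is replaced by zero on a sufficiently large finite set.
\end{enumerate}
\end{theorem}

We do not determine $\cE$ for a given $w$; see Remark~\ref{remopen}.

In~\cite{CGJ2} the spaces are related by operators $J_h$ and $K_h$ built from biorthogonal Riesz sequences, one of whose generators decays like $\abs{x}^{-\tau}$ with $\tau>d$. If $\tau>d+1$, then Theorems~\ref{thmB} and~\ref{thmC} hold unchanged for $J_h(H_h-z)^{-1}K_h$. For general $\tau$, Theorem~\ref{thmB}(ii) holds for these operators with exponent $\min\{\theta,\eta\}$, for any $\eta<\tau-d$; see Proposition~\ref{propJK}. This always improves the exponent $\theta'=(\theta^{-1}+(\tau-d)^{-1})^{-1}$ of~\cite[Theorem~7.4]{CGJ2}.

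The study of continuum limits in the norm resolvent sense goes back to Nakamura and Tadano~\cite{NT}, who treated Schr\"odinger operators. General Fourier multipliers are considered in~\cite{CGJ1}. After~\cite{CGJ2}, Nakamura~\cite{Na} identified the term $\beta\sum_js_j$ in~\eqref{symbols} as the Wilson term of lattice field theory, allowed other strengths of it, and treated staggered fermions. Miranda and Parra~\cite{MP} studied a discrete Hodge--Dirac operator, and Niwi\'nski~\cite{Ni} obtained the rate $h$ for a one-sided model in dimension one. Schmidt and Umeda~\cite{SU1,SU2} proved strong convergence without the Wilson term. The embedding by step functions is the one they use, but we extend the resolvent, rather than the operator, by zero. As far as we know, the earlier results on norm resolvent convergence of discrete Dirac operators do not allow Coulomb singularities.

In the continuum, the distinguished extension for $\nu<\kappa$ is due to Schmincke, W\"ust, and Nenciu; see~\cite{Ne,Wu} and the account in~\cite{ELS}. The critical case is due to Esteban and Loss~\cite{EL}; for $d=2$ see M\"uller~\cite{Mu}. Norm resolvent convergence of operators with truncated potentials is known, and was proved in the critical case by Esteban, Lewin, and S\'er\'e~\cite{ELS}. We need a version with rates, and prove it below. We borrow three tools from this literature: the sharp Hardy inequality in Lemma~\ref{lemHardy}, Schmincke's idea~\cite{Sch} of combining the potential with an imaginary multiple of $\alpha\cdot x/\abs{x}^2$, and Nenciu's use~\cite{Ne} of the Birman--Schwinger formula. The link to the lattice is the following observation. The free resolvents differ by at most $2.6h$, and an error of this size is absorbed in the Hardy inequality by replacing $\abs{x}$ with $\abs{x}+3h$, with no loss in the constant.

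Section~\ref{secPre} contains preliminary results, and Theorem~\ref{thmB} is proved in section~\ref{secB}. Section~\ref{secCont} gives weighted estimates for the continuous operator, which are used in section~\ref{secDisc} to prove Theorem~\ref{thmC}. Theorems~\ref{thmS} and~\ref{thmE} are proved in sections~\ref{secS} and~\ref{secE}, respectively.

\section{Preliminaries}\label{secPre}

\subsection{Notation}
Inner products are antilinear in the first entry. We write $\norm{\,\cdot\,}$ for the norm on $\cH$ and for the corresponding operator norm. The symbol $\abs{\,\cdot\,}$ is used for the Euclidean norm, the operator norm of a matrix, and the norm on $L^2(S^{d-1})\otimes\bC^N$. The parameters $h$ and $\rho$ are positive and sufficiently small, and $C,c>0$ are constants independent of them. We put $L_\rho=\log(1/\rho)$ and
\[
G=(D+\beta)^{-1},\qquad G_h=(D_h+\beta)^{-1}P_h .
\]
For a bounded potential $W$, the operator $P_hWP_h$ acts on $\cH_h$ as multiplication by the cell averages of $W$.

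\subsection{Finite differences}
We need estimates of the type proved in~\cite{CGJ2}, with explicit constants.

\begin{lemma}\label{lemSym}
For $\mu\geq0$ and $\xi\in[-\pi,\pi]^d\setminus\{0\}$ we have
\[
\abs{(g(\xi)+\mu\beta)^{-1}}\leq\frac{2}{\abs{\xi}},\qquad
\abs{(g(\xi)+\mu\beta)^{-1}-(\alpha\cdot\xi+\mu\beta)^{-1}}\leq2 .
\]
For $g=g^{\rm s}$ both constants $2$ can be replaced by $1$.
\end{lemma}
\begin{proof}
Let $s=\sum_js_j$. The function $\xi_j^2=4\arcsin^2(\sqrt{s_j}/2)$ is a power series in $s_j\in[0,4]$ with non-negative coefficients and leading term $s_j$. Hence $\xi_j^2\leq s_j+\frac{\pi^2-4}{16}s_j^2$. Since $\sin^2\xi_j=s_j-\frac14s_j^2$, the square of $g^{\rm s}+\mu\beta$ is the scalar
\[
E^2=\sum_j\sin^2\xi_j+(s+\mu)^2\geq\sum_j\bigl(s_j+\tfrac34s_j^2\bigr)\geq\abs{\xi}^2\geq s .
\]
Next, $s_j\leq\xi_j^2-\frac1{12}\xi_j^4+\frac1{360}\xi_j^6\leq\xi_j^2-\frac1{36}\xi_j^4$ and $(\xi_j-\sin\xi_j)^2\leq\frac1{36}\xi_j^6$. Therefore
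\[
\abs{g^{\rm s}-\alpha\cdot\xi}^2=\sum_j(\xi_j-\sin\xi_j)^2+s^2\leq\abs{\xi}^4 .
\]
The resolvent identity now gives the claims for $g^{\rm s}$.

For $d=2,3$ we have $\abs{g^{\rm fb}-g^{\rm s}}\leq s/2\leq E/2$. So $(g^{\rm fb}+\mu\beta)^{-1}$ has norm at most $2/E$, and it differs from $(g^{\rm s}+\mu\beta)^{-1}$ by at most $s/E^2\leq1$. For $d=1$ use $(g^{\rm fb}+\mu\beta)^2=s+\mu^2\geq\xi^2/4$ and $\abs{g^{\rm fb}-\alpha_1\xi}=\abs{\e^{\I\xi}-1-\I\xi}\leq\xi^2/2$.
\end{proof}

\subsection{Embedding and discretization operators}
For $u\in\cH_h$ let $(\sfF_hu)(\xi)=(2\pi)^{-d/2}h^d\sum_ku(k)\e^{-\I hk\cdot\xi}$. The unitary Fourier transform of the step function $u$ is $q(h\xi)(\sfF_hu)(\xi)$, where $q(\xi)=\prod_j\frac{\sin(\xi_j/2)}{\xi_j/2}$. For $\xi\in[-\pi,\pi]^d$ we have
\begin{equation}\label{q}
\sum_{n\in\bZ^d}q(\xi+2\pi n)^2=1,\qquad 1-q(\xi)^2\leq\tfrac1{12}\abs{\xi}^2 .
\end{equation}

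The rest of this subsection is used only for the comparison with~\cite{CGJ2}. There $J_hu=\sum_k\vp_0(\,\cdot\,/h-k)u(k)$ and $K_h=\widetilde J_h^{\ast}$, where $\widetilde J_h$ is defined in the same way from $\psi_0$, under the following conditions.

\begin{assumption}[{\cite[Assumptions~2.2 and~7.2]{CGJ2}}]\label{assJ}
The integer translates of $\vp_0$ and $\psi_0$ are biorthogonal Riesz sequences in $L^2(\bR^d)$. The Fourier transforms $\widehat\vp_0$ and $\widehat\psi_0$ are bounded, supported in $[-\frac{3\pi}2,\frac{3\pi}2]^d$, and bounded away from zero on $[-\frac\pi2,\frac\pi2]^d$. Moreover $\abs{\psi_0(x)}\leq C(1+\abs{x})^{-\tau}$ for some $\tau>d$.
\end{assumption}

\begin{lemma}\label{lemJ}
Let Assumption~{\rm\ref{assJ}} hold, and let $\eta\in(0,1]$ with $\eta<\tau-d$. If $\sfA_h$ are uniformly bounded operators on $\cH_h$, then
\[
\norm{J_h\sfA_hK_h-\sfA_hP_h}\leq C\bigl(h\norm{D_h\sfA_h}+h\norm{D_h\sfA_h^{\ast}}\bigr)^{\eta}.
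\]
\end{lemma}
\begin{proof}
Put $a=(2\pi)^{d/2}\widehat\vp_0$ and $b=(2\pi)^{d/2}\widehat\psi_0$. The Fourier transform of $J_hu$ is $a(h\xi)(\sfF_hu)(\xi)$, and similarly for $\widetilde J_h$. Biorthogonality means that $\sum_n(a\overline b)(\xi+2\pi n)=1$ a.e., so $a\overline b=1$ a.e.\ on $[-\frac\pi2,\frac\pi2]^d$. The function $b$ is H\"older continuous with exponent $\eta$, and $b(0)\neq0$. Multiplying $J_h$ and $K_h$ by reciprocal constants, we may assume $b(0)=1$. Then $a$ and $b$ are both $1+O(\abs{\xi}^\eta)$ near zero. By~\eqref{q} and the support condition,
\[
\sum_n\abs{(a-q)(\xi+2\pi n)}^2\leq C\abs{\xi}^{2\eta},\qquad\xi\in[-\pi,\pi]^d,
\]
and the same holds for $b$. H\"older's inequality and Lemma~\ref{lemSym} give
\[
\norm{J_hu-u}+\norm{\widetilde J_hu-u}\leq C\norm{u}^{1-\eta}\norm{hD_hu}^{\eta},\qquad u\in\cH_h .
\]
Now write the difference in the lemma as $(J_h-1)\sfA_hK_h+\sfA_h(K_h-P_h)$, and take the adjoint of the second term.
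\end{proof}

\subsection{Polar coordinates}
Let $d\in\{2,3\}$, $r=\abs{x}=\e^t$, and $\alpha_r=\alpha\cdot x/r$. To a spinor $\psi$ we associate the function $U(t)=r^{\kappa}\psi(r\,\cdot\,)$ with values in $L^2(S^{d-1})\otimes\bC^N$. Then $\int r^{-1}\abs{\psi}^2\di x=\int\abs{U}^2\di t$, and
\begin{equation}\label{polar}
r^{\kappa+1}D\psi=-\I\alpha_r(U'-AU).
\end{equation}
Here $A=\frac12-\I\sigma_3\partial_\phi$ for $d=2$, where $\phi$ is the polar angle, and $A=1-\I(1\otimes\sigma)\cdot(x\times\nabla)$ for $d=3$; see e.g.~\cite[section~4.6]{Th}. The operator $A$ is self-adjoint and anticommutes with $\alpha_r$. Its spectrum consists of the eigenvalues $\pm(\kappa+n)$, $n=0,1,\dots$, each of finite multiplicity, and $A=\kappa$ on constant functions.

Let $\psi$ be smooth, with $\psi=O(r^{1-d})$ and $\nabla\psi=O(r^{-d})$ at infinity. Then $U$, $U'$, and $AU$ are $O(\e^{-\kappa\abs{t}})$, and
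\begin{equation}\label{flux}
\ip{U(t)}{AU(t)}=\int_{-\infty}^t\bigl(\abs{U'}^2+\abs{AU}^2-\abs{U'-AU}^2\bigr).
\end{equation}
Letting $t\to\infty$ we get
\begin{equation}\label{hardy0}
\int r\abs{D\psi}^2\di x\geq\int\bigl(\abs{U'}^2+\kappa^2\abs{U}^2\bigr)\di t .
\end{equation}
We also use that
\begin{equation}\label{oned}
\abs{U(t)}^2\leq(t-t_0+4)\Bigl(\int_{-\infty}^t\abs{U'}^2+\frac1{16}\int_{-\infty}^{t_0}\abs{U}^2\Bigr),\qquad t\geq t_0 .
\end{equation}
For $t=t_0$ this follows from $\abs{U(t_0)}^2\leq2\int_{-\infty}^{t_0}\abs{U}\abs{U'}$. For $t>t_0$ write $U(t)=U(t_0)+\int_{t_0}^tU'$ and apply the Cauchy--Schwarz inequality.

\subsection{Two lemmas}
The first lemma is known. For $d=3$ it goes back to Nenciu, W\"ust, and Kato~\cite{Ne,Wu,Ka}; see also~\cite{ADV}. We include a proof that covers both dimensions.

\begin{lemma}\label{lemHardy}
Let $d\in\{2,3\}$. Then $\pm G\leq\abs{x}/\kappa$ as quadratic forms, and $\abs{x}^{-1/2}G$ is bounded.
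\end{lemma}
\begin{proof}
For a Schwartz function $\psi$ we have $2\operatorname{Re}\ip{D\psi}{r\beta\psi}=\ip{\psi}{[D,r]\beta\psi}\geq-\norm{\psi}^2$. By~\eqref{hardy0},
\[
\int r\abs{(D+\beta)\psi}^2\di x-\kappa^2\int\frac{\abs{\psi}^2}{r}\di x
\geq\int\bigl(\abs{U'}^2+(r^2-r)\abs{U}^2\bigr)\di t=\int\abs{U'+rU}^2\di t .
\]
Take $\psi=Gf$ to get $\abs{\ip{f}{Gf}}\leq\norm{r^{1/2}f}\norm{r^{-1/2}\psi}\leq\kappa^{-1}\norm{r^{1/2}f}^2$, and extend by density. For the second claim, $\operatorname{div}(x/r)=2\kappa/r$ gives $\kappa\norm{r^{-1/2}\psi}^2\leq\norm{\psi}\norm{\nabla\psi}$.
\end{proof}

The second lemma shows that the order of the error does not depend on the spectral parameter or on bounded perturbations, such as the mass. Let $\sfA$ be a self-adjoint operator in a closed subspace of $\cH$ with orthogonal projection $P$, and let $Y$ be bounded and self-adjoint on $\cH$. We write $R^Y_{\sfA}(z)=(\sfA+PYP-z)^{-1}P$.

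\begin{lemma}\label{lemT}
\begin{enumerate}[\rm(i)]
\item Let $Z=Y-z+z_0$. Whenever the four resolvents exist,
\[
R_{\sfA}^Y(z)-R_{\sfB}^Y(z)=\bigl(1-R_{\sfA}^Y(z)Z\bigr)\bigl(R^0_{\sfA}(z_0)-R^0_{\sfB}(z_0)\bigr)\bigl(1-ZR_{\sfB}^Y(z)\bigr).
\]
\item Let $\sfB$ be self-adjoint in $\cH$, and assume $e_h=\norm{R^0_{\sfA_h}(z_0)-R^0_{\sfB}(z_0)}\to0$. Let $K\subset\bC\setminus\sigma(\sfB+Y)$ be compact. For small $h$ and all $z\in K$, the resolvent $R^Y_{\sfA_h}(z)$ exists and
\[
ce_h\leq\norm{R^Y_{\sfA_h}(z)-R^Y_{\sfB}(z)}\leq Ce_h .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), multiply out and use the resolvent identities $(1-R^Y_{\sfA}(z)Z)R^0_{\sfA}(z_0)=R^Y_{\sfA}(z)$ and $R^0_{\sfB}(z_0)(1-ZR^Y_{\sfB}(z))=R^Y_{\sfB}(z)$.

The operator $1+ZR^0_{\sfB}(z_0)$ has the inverse $1-ZR^Y_{\sfB}(z)$, which is bounded uniformly on $K$. Hence $1+ZR^0_{\sfA_h}(z_0)$ has a uniformly bounded inverse for small $h$. It follows that $R^Y_{\sfA_h}(z)=R^0_{\sfA_h}(z_0)(1+ZR^0_{\sfA_h}(z_0))^{-1}$ exists and is uniformly bounded. Now (i) gives the upper bound. The lower bound follows from (i) with the perturbed and unperturbed operators interchanged.
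\end{proof}

\section{Dirac operators with bounded potentials}\label{secB}

\begin{proposition}\label{propFree}
We have $\norm{G_h-G}\leq C_0h$ with $C_0=2+3^{-1/2}<2.6$. For $g=g^{\rm s}$ the constant can be halved.
\end{proposition}
\begin{proof}
By scaling, the claim is that for $\mu=h$
\begin{equation}\label{unit}
\norm{(D_1+\mu\beta)^{-1}P_1-(D+\mu\beta)^{-1}}\leq C_0 .
\end{equation}
Represent $f\in\cH$ by the sequences $\{\widehat f(\xi+2\pi n)\}_{n\in\bZ^d}$, $\xi\in[-\pi,\pi]^d$. For fixed $\xi$ the first operator acts as $\Pi\otimes(g(\xi)+\mu\beta)^{-1}$, where $\Pi$ is the orthogonal projection in $\ell^2(\bZ^d)$ onto the unit vector $\{q(\xi+2\pi n)\}_n$. The second is block diagonal, with blocks $(\alpha\cdot(\xi+2\pi n)+\mu\beta)^{-1}$.

Let $\Pi_0$ be the projection onto the coordinate $n=0$. By~\eqref{q}, $\Pi-\Pi_0$ has norm $(1-q(\xi)^2)^{1/2}\leq\abs{\xi}/\sqrt{12}$. By Lemma~\ref{lemSym}, replacing $\Pi$ by $\Pi_0$ thus costs at most $2/\sqrt{12}$. The remaining difference is block diagonal. The block $n=0$ has norm at most $2$ by Lemma~\ref{lemSym}, and the other blocks have norm at most $1/\pi$.
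\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmB}}]
Part (i) follows from Proposition~\ref{propFree} and Lemma~\ref{lemT}(ii) with $z_0=0$ and $Y=V+(m-1)\beta$. In part (ii) the point values differ from the cell averages by at most $Ch^\theta$. This gives the estimate for $z=\I$, and Lemma~\ref{lemT}(ii) extends it to $K$.
\end{proof}

\begin{remark}\label{remh}
The error is always at least $ch$. Take a smooth $f$ with mean zero, supported in one cell, with $\norm{f}=1$ and $\norm{\nabla f}\leq C/h$. Then $R_h(z)f=0$, whereas
\[
1=\ip{(H-\overline z)f}{R(z)f}\leq Ch^{-1}\norm{R(z)f}.
\]
The exponent $\theta<1$ in (ii) is optimal for estimates that are uniform on bounded sets of H\"older continuous potentials. This follows from (i) applied to $h^\theta(1-\cos(2\pi x_1/h))$, which has point values $0$ and cell averages $h^\theta$. Here we use that, by Lemma~\ref{lemT}(i), the constant in (i) for $z=\I$ depends only on $m$ and $\sup\abs{V}$.
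\end{remark}

\section{The continuous Dirac--Coulomb operator}\label{secCont}

In this section and the next, Assumption~\ref{assV} holds. Fix $r_0\in(0,1]$ such that the balls $B(y,2r_0)$, $y\in X$, are disjoint. Fix a radial $\chi\in C_0^\infty(B(0,r_0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,r_0/2)$. Define
\[
\ell_\rho=\min\{\delta,1\}+\rho,\qquad
\Lambda(\rho)=\begin{cases}
1,&\gamma>\frac12,\\
L_\rho,&\gamma=\frac12,\\
\rho^{\gamma-1/2},&0<\gamma<\frac12,\\
\rho^{-1/2}L_\rho^{-1},&\gamma=0.
\end{cases}
\]
Then $\rho\Lambda(\rho)^2$ equals $\eps(\rho)$ if $\gamma>0$, and $\eps(\rho)^2$ if $\gamma=0$. In all cases
\begin{equation}\label{dyadic}
\sum_{j\geq0}2^{-j}\rho\,\Lambda(2^{-j}\rho)^2\leq C\eps(\rho).
\end{equation}

\subsection{A weighted estimate}

\begin{lemma}\label{lemW}
Let $W$ be a potential with $\abs{W}\leq\nu/\max\{\delta,\rho\}$, which is scalar in case~{\rm(a)}. Then
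\begin{equation}\label{weighted}
\norm{\ell_\rho^{-1}\psi}\leq C\Lambda(\rho)\bigl(\norm{\psi}+\norm{(D+W)\psi}\bigr),\qquad\psi\in H^1(\bR^d)\otimes\bC^N,
\end{equation}
with $C$ independent of $W$. If $\gamma>0$, the same holds for all bounded $W$ with $\abs{W}\leq\nu/\delta$, scalar in case~{\rm(a)}.
\end{lemma}
\begin{proof}
It suffices to prove the estimate for each $\chi(\,\cdot-y)\psi$, $y\in X$, and to sum the squares, since $\ell_\rho^{-1}\leq2/r_0$ outside the balls $B(y,r_0/2)$. By translation and density we may thus assume that $\psi$ is smooth and supported in $B(0,r_0)$, where $\delta=r$. Put $f=(D+W)\psi$, and assume $\norm{\psi}+\norm{f}\leq1$.

\emph{The case $\gamma>0$.} Let $0<s\leq\min\{\gamma,\frac12\}$, $0<\lambda\leq1$, and $\ell=r+\lambda$. Put $u=\ell^{-s}\psi$ and $a=sr/\ell$. Then
\[
Du=\ell^{-s}f-r^{-1}(rW-\I a\alpha_r)u .
\]
The quantity $\abs{rW-\I a\alpha_r}^2$ is at most $\nu^2+a^2$ in case (a), and at most $(\nu+a)^2$ in case (b). Since $0\leq a\leq\gamma$, it is at most $\kappa^2-\gamma^2+a^2\leq1$ in both cases. Inserting this in~\eqref{hardy0} for $u$, and using $r\ell^{-2s}\leq1$, we obtain
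\begin{equation}\label{agmon}
\int(\gamma^2-a^2)\,\ell^{-2s}\frac{\abs{\psi}^2}{r}\di x\leq2\norm{\ell^{-2s}\psi}+1 .
\end{equation}
We have $\ell^{-2s}\leq\sqrt2\,\ell^{-s-1/2}$ on the support of $\psi$. Hence $Y=\norm{\ell^{-s-1/2}\psi}$ satisfies $(\gamma^2-s^2)Y^2\leq3Y+1$, so that
\begin{equation}\label{agmon2}
\norm{\ell^{-s-1/2}\psi}\leq\frac{4}{\gamma^2-s^2}\qquad\text{if }s<\gamma .
\end{equation}
If $\gamma>\frac12$, take $s=\frac12$ and $\lambda=\rho$. If $\gamma=\frac12$, take $s=\frac12-1/L_\rho$ and $\lambda=\rho$, and note that $\ell^{-1/L_\rho}\leq\e$. In both cases~\eqref{weighted} follows.

If $\gamma<\frac12$, first fix $s<\gamma$ with $s+\frac12\geq2\gamma$. Then~\eqref{agmon2} gives $\norm{\ell^{-2\gamma}\psi}\leq C$, uniformly in $\lambda$. Next use~\eqref{agmon} with $s=\gamma$. Since $a\leq\gamma/2$ for $r<\lambda$, we get $\int_{r<\lambda}\abs{\psi}^2\leq C\lambda^{1+2\gamma}$. This bound is trivial for $\lambda>1$. A dyadic decomposition now gives
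\[
\norm{\ell_\rho^{-1}\psi}^2\leq C\sum_{j\geq0}(2^j\rho)^{2\gamma-1}\leq C\rho^{2\gamma-1}.
\]

\emph{The case $\gamma=0$.} Here $W$ is scalar. With $F(t)=r^{\kappa+1}f(r\,\cdot\,)$, equation~\eqref{polar} reads
\begin{equation}\label{ode}
U'-AU=\I\alpha_r(F-rWU).
\end{equation}
We have $U(0)=0$, $\int\e^{t}\abs{U}^2\di t\leq1$, and $\int\e^{-t}\abs{F}^2\di t\leq1$. Let $t_0=\log(\rho/2)$. Then $r\abs{W}\leq\kappa$ everywhere, and $r\abs{W}\leq\kappa/2$ for $t\leq t_0$. Since $\frac12\leq\kappa\leq1$, the identity~\eqref{flux} gives for $t\leq0$
\begin{equation}\label{flux2}
\ip{U(t)}{AU(t)}\geq\int_{-\infty}^t\abs{U'}^2+\frac1{16}\int_{-\infty}^{\min\{t,t_0\}}\abs{U}^2-b(t),
\end{equation}
where $b(t)=\int_{-\infty}^t(2\abs{U}\abs{F}+\abs{F}^2)\leq3$. Taking $t=0$ we get $\int\abs{U'}^2\leq3$, hence $\abs{U(t)}^2\leq3\abs{t}$. The Cauchy--Schwarz inequality then shows that $b(t)\leq C\e^{t/3}$, and that $p=b+\abs{U}\abs{F}$ satisfies
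\[
\int_{-\infty}^0(1+\abs{t})^2p(t)\di t\leq C .
\]

The matrix $\I\alpha_rW$ is skew-adjoint, so~\eqref{ode} implies $\frac12(\abs{U}^2)'\geq\ip{U}{AU}-\abs{U}\abs{F}$. Let $n(t)=4+\max\{t-t_0,0\}$. By~\eqref{flux2} and~\eqref{oned},
\[
\tfrac12(\abs{U}^2)'\geq\frac{n'}{n}\abs{U}^2-p,\qquad\text{that is,}\qquad
\Bigl(\frac{\abs{U}^2}{n^2}\Bigr)'\geq-\frac{2p}{n^2}
\]
for a.e.\ $t\leq0$. We have $n(t)(1+\abs{t})\geq n(t)+\abs{t}\geq L_\rho$. Integrating from $t$ to $0$ we obtain $\abs{U(t)}\leq Cn(t)/L_\rho$. Consequently
\[
\rho\norm{\ell_\rho^{-1}\psi}^2=\int\frac{\rho r}{(r+\rho)^2}\abs{U}^2\di t\leq\frac{C}{L_\rho^2}\int\e^{-\abs{t-t_0}}n(t)^2\di t\leq\frac{C}{L_\rho^2}.\qedhere
\]
\end{proof}

\subsection{The distinguished extension}
Write $T_\rho(z)=(H_0+V^\rho-z)^{-1}$.

\begin{proposition}\label{propH}
The operator $H_0+V$ on $C_0^\infty(\bR^d\setminus X)\otimes\bC^N$ has a self-adjoint extension $H$ such that, for each $z\notin\sigma(H)$ and small $\rho$,
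\begin{equation}\label{Trho}
\norm{T_\rho(z)-R(z)}\leq C\eps(\rho),\qquad\norm{\ell_\rho^{-1}T_\rho(z)}\leq C\Lambda(\rho).
\end{equation}
If $\gamma>0$, then also
\begin{equation}\label{Rw}
\norm{\ell_\rho^{-1}R(z)}\leq C\Lambda(\rho),
\end{equation}
and $\cD(H)$ consists of all $\psi\in\cH$ such that $\delta^{-1/2}\psi\in\cH$ and the distribution $(H_0+V)\psi$ on $\bR^d\setminus X$ is square integrable.
\end{proposition}
\begin{proof}
Lemma~\ref{lemW} gives the second estimate in~\eqref{Trho} whenever $T_\rho(z)$ is uniformly bounded, in particular for $z=\pm\I$. For $\rho/2\leq\rho'\leq\rho$ we have $\abs{V^\rho-V^{\rho'}}\leq\rho/(\ell_\rho\ell_{\rho'})$. The resolvent identity therefore gives
\begin{equation}\label{step}
\norm{T_\rho(\pm\I)-T_{\rho'}(\pm\I)}\leq C\rho\Lambda(\rho)^2 .
\end{equation}
By~\eqref{dyadic}, $T_\rho(\pm\I)$ converges in norm with error $O(\eps(\rho))$. If $\phi\in H^1$ vanishes on a set $\{\delta<c\}$, then $V^\rho\phi\to V\phi$, so the limit maps $(H_0+V\mp\I)\phi$ to $\phi$. Thus the limits have dense range. By the Trotter--Kato theorem~\cite[Theorem~VIII.22]{RS} they are resolvents of a self-adjoint operator $H$, and $H\phi=(H_0+V)\phi$ for such $\phi$. Lemma~\ref{lemT}(ii) gives~\eqref{Trho} for all $z\notin\sigma(H)$.

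Let $\gamma>0$. The last part of Lemma~\ref{lemW} gives $\norm{\ell_\rho^{-1}T_{\rho'}(z)}\leq C\Lambda(\rho)$ for all small $\rho'$, and~\eqref{Rw} follows. Hence for $\psi\in\cD(H)$ we have $\int_{\delta<\rho}\abs{\psi}^2\leq C\rho\,\eps(\rho)$, and summing over dyadic $\rho$ shows that $\delta^{-1/2}\psi\in\cH$.

Conversely, let $\psi$ have the stated properties. Put $\zeta_\rho=1-\sum_{y\in X}\chi((\,\cdot-y)/\rho)$. Then $\zeta_\rho\psi$ is in $H^1$ and vanishes near $X$, so it is in $\cD(H)$. For $\phi\in\cD(H)$,
\[
\abs{\ip{H\phi}{\zeta_\rho\psi}-\ip{\phi}{\zeta_\rho(H_0+V)\psi}}\leq C\int_{\delta<\rho}\frac{\abs{\phi}\abs{\psi}}{\delta}\di x\to0 .
\]
Hence $\psi\in\cD(H^\ast)=\cD(H)$.
\end{proof}

\begin{remark}\label{remcut}
Let $W$ be as in the first part of Lemma~\ref{lemW}, and assume $\abs{W+V_{\rm b}-V^\rho}\leq C\rho\ell_\rho^{-2}$. As in~\eqref{step},
\[
\norm{(H_0+W+V_{\rm b}-\I)^{-1}-T_\rho(\I)}\leq C\rho\Lambda(\rho)^2 .
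\]
In particular, truncating a scalar $V_{\rm s}$ at the levels $\pm\nu/\rho$ leads to the same operator $H$. By~\cite[Theorem~1.11]{ELS}, $H$ is therefore the Esteban--Loss extension when $d=3$ and $-1/\abs{x}\leq V\leq0$. For $\gamma>0$ the description of $\cD(H)$ is the usual characterization of the distinguished extension.
\end{remark}

\section{The discrete Dirac--Coulomb operator}\label{secDisc}

We follow the usual pattern for difference schemes: \eqref{A1} implies a stability estimate, and stability together with~\eqref{A2} implies convergence.

\subsection{Stability}
Lemma~\ref{lemHardy}, the translation invariance of $G$, and Proposition~\ref{propFree} give a discrete Hardy inequality with the same leading constant as in the continuum. For every $y\in\bR^d$,
\begin{equation}\label{dhardy}
\pm G_h\leq\frac{\abs{x-y}}{\kappa}+C_0h\leq\frac{\omega_y}{\kappa},\qquad\omega_y(x)=\abs{x-y}+C_0h .
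\end{equation}
Since $G_h$ is self-adjoint, it follows that $\norm{\omega_y^{-1/2}G_h\omega_y^{-1/2}}\leq1/\kappa$.

\begin{lemma}\label{lemStab}
Assume~\eqref{A1}. Then for $z=\pm\I$ and small $h$,
\begin{equation}\label{stab}
\norm{\ell_h^{-1}R_h(z)\ell_h^{-1}}\leq C/h .
\end{equation}
\end{lemma}
\begin{proof}
Let $\norm{f}=1$, $u=R_h(z)\ell_h^{-1}f$, and $Y=\norm{\ell_h^{-1}u}$. Then
\begin{equation}\label{imag}
\norm{u}^2=\abs{\operatorname{Im}\ip{u}{(H_h-z)u}}\leq Y .
\end{equation}
Split $W_h=W'+W''$ with $\abs{W'}\leq\kappa/(\delta+3h)$ and $\abs{W''}\leq C$. For $y\in X$ let $\chi_y$ be the step function of cell averages of $\chi(\,\cdot-y)$. Multiplication by $\chi_y$ commutes with $P_h$. So $u_y=\chi_yu$ satisfies $u_y=G_h(f_y-W'u_y)$, where
\[
f_y=\chi_y\ell_h^{-1}f+\chi_y\bigl(z+(1-m)\beta-W''\bigr)u+[D_h,\chi_y]u .
\]
The operator $D_h$ couples only neighbouring cells, with coefficients $O(1/h)$, and $\chi_y$ varies by $O(h)$ between such cells. For small $h$ the functions $u_y$ and $f_y$ are thus supported in $B(y,r_0)$, and
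\[
\sum_{y\in X}\norm{f_y-\chi_y\ell_h^{-1}f}^2\leq C\norm{u}^2 .
\]
On $B(y,r_0)$ we have $\omega_y\leq\delta+3h=\ell_{3h}$. Hence~\eqref{dhardy} gives
\[
\kappa^2\int\frac{\abs{u_y}^2}{\omega_y}\leq\int\omega_y\abs{f_y-W'u_y}^2
\leq\kappa^2\int\frac{\abs{u_y}^2}{\ell_{3h}}+2\kappa\int\abs{u_y}\abs{f_y}+\int\ell_{3h}\abs{f_y}^2 .
\]
On the same ball, $\omega_y^{-1}-\ell_{3h}^{-1}\geq(3-C_0)h\ell_{3h}^{-2}\geq ch\ell_h^{-2}$. Summing over $y$ we find
\[
h\sum_{y\in X}\norm{\ell_h^{-1}u_y}^2\leq C\bigl(Y+\norm{u}^2+h^{-1}\bigr).
\]
Also $Y^2\leq\sum_y\norm{\ell_h^{-1}u_y}^2+C\norm{u}^2$. With~\eqref{imag} this gives $(hY)^2\leq C(hY+1)$, so $hY\leq C$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lemConv}
Assume~\eqref{A2} and $\abs{W_h}\leq C/\ell_h$. Let $z\notin\sigma(H)$, and assume that for small $h$ the resolvent $R_h(z)$ exists and satisfies~\eqref{stab}. Then
\begin{equation}\label{conv}
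\norm{\ell_h^{-1}R_h(z)}\leq C\Lambda(h),\qquad\norm{R_h(z)-T_h(z)}\leq Ch\Lambda(h)^2 .
\end{equation}
\end{lemma}
\begin{proof}
We omit $z$ from the notation. Put $Z_h=W_h+(m-1)\beta-z$ and $Z=V^h+(m-1)\beta-z$, where $V^h$ is $V^\rho$ with $\rho=h$. Both are bounded by $C/\ell_h$. Using this bound where $\delta\leq h$, and~\eqref{A2} where $\delta>h$, we get $\abs{Z_h-Z}\leq Ch\ell_h^{-2}$. The identities $R_h=(1-R_hZ_h)G_h$ and $T_h=G(1-ZT_h)$ imply
\[
R_h-T_h=(1-R_hZ_h)(G_h-G)(1-ZT_h)-R_h(Z_h-Z)T_h .
\]
By Proposition~\ref{propFree} and~\eqref{Trho}, we have for every bounded operator $B$
\[
\norm{B(R_h-T_h)}\leq Ch\Lambda(h)\bigl(\norm{B}+\norm{BR_h\ell_h^{-1}}\bigr).
\]
Take $B=\ell_h^{-1}$ and use~\eqref{stab} and~\eqref{Trho}. This gives the first estimate in~\eqref{conv}. The hypotheses also hold for $\overline z$, so taking adjoints gives $\norm{R_h\ell_h^{-1}}\leq C\Lambda(h)$. Now $B=1$ gives the second estimate.
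\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmC}}]
For $z=\I$ combine Lemmas~\ref{lemStab} and~\ref{lemConv} with~\eqref{Trho}, and recall that $h\Lambda(h)^2\leq\eps(h)$. Lemma~\ref{lemT}(ii) extends the estimate to $K$.
\end{proof}

\begin{proposition}\label{propJK}
Let Assumption~{\rm\ref{assJ}} hold, and let $\eta\in(0,1]$ with $\eta<\tau-d$. Then Theorems~{\rm\ref{thmB}(i)}, {\rm\ref{thmB}(ii)}, and~{\rm\ref{thmC}} hold for $J_h(H_h-z)^{-1}K_h$ in place of $R_h(z)$, with the bounds $Ch^\eta$, $Ch^{\min\{\theta,\eta\}}$, and $C\eps(h)^\eta$, respectively.
\end{proposition}
\begin{proof}
For bounded $V$, the operators $D_hR_h(z)$ are uniformly bounded for $z\in K$. In the singular case, \eqref{conv} for $z=\I$ and the resolvent identity give $h\norm{D_hR_h(z)}\leq Ch\Lambda(h)\leq C\eps(h)$ for $z\in K$. The same bounds hold for $\overline z$. Now apply Lemma~\ref{lemJ}.
\end{proof}

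\section{Lower bounds and supercritical couplings}\label{secS}

In this section we prove Theorem~\ref{thmS}. From now on $X=\{0\}$, $r_0=1$, and $V=V_{\rm s}=-\nu/r$, so that $V^\rho=-\nu/(r+\rho)$. By~\eqref{polar},
\begin{equation}\label{M}
r^{\kappa+1}\Bigl(D-\frac\nu r\Bigr)\psi=-\I\alpha_r(U'-MU),\qquad M=A+\I\nu\alpha_r,\qquad M^2=A^2-\nu^2 .
\end{equation}
The finite-dimensional space $\cK=\ker(A^2-\kappa^2)$ is invariant under $\alpha_r$ and $M$.

For $\gamma>\frac12$, part (i) follows as in Remark~\ref{remh}, with a cell in $\{r>1\}$. In the other cases it suffices, by Theorem~\ref{thmC} and Lemma~\ref{lemT}(ii), to prove the lower bound for one choice of $m$ and $z$.

\subsection{The case $0<\gamma\leq\frac12$}
Take $m=1$ and $z=0$, and omit $z$ from the notation. For any $0<\nu<\kappa$, Lemma~\ref{lemHardy} gives
\[
S_\rho:=\frac{r+\rho}{\nu}-G\geq\Bigl(\frac1\nu-\frac1\kappa\Bigr)(r+\rho).
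\]
By the Birman--Schwinger formula,
\begin{equation}\label{BS}
T_\rho=G+GS_\rho^{-1}G,\qquad S_\rho^{-1}G=\frac{\nu}{r+\rho}T_\rho .
\end{equation}
Since $r^{-1/2}G$ is bounded, $T_\rho$ is uniformly bounded. Hence $0\notin\sigma(H)$.

Now let $\rho=h/3$, and regard $V_h$ as a step function. Since $C_0<\frac83$ and $\nu\leq1$, we have
\[
\abs{V_h}^{-1}-G_h\geq\frac{r+3h}{\nu}-G-C_0h\geq S_\rho .
\]
Therefore
\begin{equation}\label{upper}
R_h=G_h+G_h\bigl(\abs{V_h}^{-1}-G_h\bigr)^{-1}G_h\leq G_h+G_hS_\rho^{-1}G_h\leq T_\rho+Ch\Lambda(h).
\end{equation}
In the last step we used Proposition~\ref{propFree}, $\norm{S_\rho^{-1}}\leq C/h$, and $\norm{S_\rho^{-1}G}\leq C\Lambda(h)$.

For $\rho'\leq\rho/2$ and $a=(\rho-\rho')/\nu$ we have $S_\rho=S_{\rho'}+a$, and so
\[
T_{\rho'}-T_\rho=GS_{\rho'}^{-1}\bigl(S_{\rho'}^{-1}+a^{-1}\bigr)^{-1}S_{\rho'}^{-1}G .
\]
Since $S_{\rho'}^{-1}+a^{-1}\leq C((r+\rho')^{-1}+h^{-1})$, the middle factor is at least $ch\mathbf 1_{\{r>h\}}$. We insert the second identity in~\eqref{BS}, let $\rho'\to0$, and use~\eqref{upper}. For $\psi\in\cD(H)$ and $f=H\psi$ this gives
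\begin{equation}\label{lower}
\ip{f}{(R-R_h)f}\geq ch\int_{r>h}\frac{\abs{\psi}^2}{r^2}\di x-Ch\Lambda(h)\norm{f}^2 .
\end{equation}

On $\cK$ we have $M^2=\gamma^2$, and $M$ is not a multiple of the identity. So there is a unit vector $\Omega\in\cK$ with $M\Omega=\gamma\Omega$. Define $\psi$ by $U(t)=\zeta(t)\e^{\gamma t}\Omega$, where $\zeta(t)=\min\{\abs{t},b\}$ for $t\leq0$ and $\zeta(t)=0$ for $t>0$. Then $\psi\in\cD(H)$ by Proposition~\ref{propH}, and~\eqref{M} gives
\[
\norm{f}^2\leq C+C\int_{-b}^0\e^{(2\gamma-1)t}\di t,\qquad
\int_{r>h}\frac{\abs{\psi}^2}{r^2}\di x=\int_{-L_h}^0\zeta^2\e^{(2\gamma-1)t}\di t .
\]
If $\gamma<\frac12$ take $b=1$. Then $\norm{f}\leq C$ and the last integral is at least $ch^{2\gamma-1}$. If $\gamma=\frac12$ take $b=L_h$. Then $\norm{f}^2\leq CL_h$ and the last integral equals $L_h^3/3$. In both cases~\eqref{lower} yields $\norm{R-R_h}\geq ch\Lambda(h)^2-Ch\Lambda(h)$. Since $\Lambda(h)\to\infty$, the lower bound follows.\qed

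\subsection{The critical case}
Let $\nu=\kappa$, $m=0$, and $z=\I$. Put $W^\rho=-\kappa r^{-1}\mathbf 1_{\{r>\rho\}}$ and $\widehat T_\rho=(D+W^\rho-\I)^{-1}$. By Remark~\ref{remcut} and~\eqref{conv}, we have $\widehat T_\rho\to R(\I)$ and $\norm{\widehat T_h-R_h(\I)}\leq CL_h^{-2}$. It is thus enough to show that $\norm{\widehat T_h-R(\I)}\geq c/L_h$.

Let $\Omega$ be a constant function of norm one on the sphere. Define $\psi_\rho$ by
\[
U_\rho=(r/\rho)^\kappa\Omega\quad\text{for }r\leq\rho,\qquad
U_\rho=\Omega+\log(r/\rho)M\Omega\quad\text{for }r>\rho .
\]
Since $A\Omega=\kappa\Omega$ and $M^2\Omega=0$, this is a locally Lipschitz solution of $(D+W^\rho)\psi_\rho=0$. The functions
\[
\phi_\rho=\chi\psi_\rho/L_\rho,\qquad f_\rho=(D+W^\rho)\phi_\rho=-\I\chi'(r)\alpha_r\psi_\rho/L_\rho
\]
are uniformly bounded in $\cH$. From $M\Omega=\kappa(\Omega+\I\alpha_r\Omega)$ and $\ip{\Omega}{\alpha_r\Omega}=0$ we get $\ip{U_\rho}{\alpha_rU_h}=\I\kappa(L_h-L_\rho)$ for $r>\max\{h,\rho\}$. Hence
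\begin{align*}
\ip{f_\rho+\I\phi_\rho}{(\widehat T_h-\widehat T_\rho)(f_h-\I\phi_h)}
&=\ip{f_\rho}{\phi_h}-\ip{\phi_\rho}{f_h}\\
&=\frac{\I}{L_hL_\rho}\int_0^\infty(\chi^2)'\ip{U_\rho}{\alpha_rU_h}\di r=\frac{\kappa}{L_\rho}-\frac{\kappa}{L_h}.
\end{align*}
Letting $\rho\to0$ gives the claim. This completes the proof of Theorem~\ref{thmS}(i).\qed

\subsection{The supercritical case}
Let $\nu>\kappa$, and suppose that $R_h(z)$ converges in norm for some non-real $z$. Apply Lemma~\ref{lemT}(i) to two mesh sizes. It shows that we may take $m=0$, and that $R_h(z)$ then converges for all non-real $z$. For $\phi\in C_0^\infty(\bR^d\setminus\{0\})\otimes\bC^N$ we have $H_hP_h\phi\to(D-\nu/r)\phi$. The limits therefore form a pseudo-resolvent with dense range, and they are the resolvents of a self-adjoint extension $H$ of $D-\nu/r$.

The dilations $(\cU_s\psi)(x)=\e^{sd/2}\psi(\e^sx)$ satisfy $H_{\e^{-s}h}\,\cU_s=\e^s\cU_sH_h$. In the limit we get $H\cU_s=\e^s\cU_sH$, so $\cD(H)$ is invariant under dilations. No self-adjoint extension has this property when $\nu>\kappa$. This is known (see~\cite{DR}), and we include the argument.

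In the partial wave decomposition each radial operator is in the limit point case at infinity. It is in the limit circle case at zero exactly when the corresponding eigenvalue of $A^2$ is less than $\nu^2+\frac14$. Let $\cK'\supseteq\cK$ be the sum of these finitely many eigenspaces. By Weyl's theory~\cite{We}, every element of the maximal domain is, modulo the closed minimal domain, of the form $\chi r^{-\kappa}\e^{tM}\Omega$ with a unique $\Omega\in\cK'$. Since $M^\ast\alpha_r+\alpha_rM=0$, the boundary form is a non-zero multiple of $[\Omega,\Omega']=\ip{\Omega}{\alpha_r\Omega'}$. Thus $H$ corresponds to a subspace $\cL\subset\cK'$ which equals its orthogonal complement with respect to $[\,\cdot\,,\cdot\,]$.

Dilations act on $\cK'$ as $\e^{s/2}\e^{sM}$, so $M\cL\subseteq\cL$. By~\eqref{M}, $\cL$ splits along the eigenspaces of $A^2$, which are mutually orthogonal for $[\,\cdot\,,\cdot\,]$. If $\cL\cap\cK$ were trivial, then $\cK$ would be orthogonal to $\cL$ and hence contained in $\cL$, which is absurd. So $\cL\cap\cK$ contains a unit vector $\Omega$ with $M\Omega=\pm\I\sqrt{\nu^2-\kappa^2}\,\Omega$. Taking the imaginary part of $\ip{\Omega}{M\Omega}$ gives $\nu[\Omega,\Omega]=\pm\sqrt{\nu^2-\kappa^2}\neq0$. This contradiction proves Theorem~\ref{thmS}(ii).\qed

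\section{Exceptional couplings}\label{secE}

Let $w$ be as in Theorem~\ref{thmE}. On the unit mesh define
\[
\Gamma_\mu=(D_1+\mu\beta)^{-1},\qquad B_\mu=w^{1/2}\Gamma_\mu w^{1/2},\qquad\mu>0 .
\]
After scaling, \eqref{dhardy} implies
\begin{equation}\label{Bmu}
\pm\Gamma_\mu\leq\frac{\abs{k}+4}{\kappa},\qquad\pm B_\mu\leq\frac1\kappa+\frac{C}{1+\abs{k}} .
\end{equation}

\begin{lemma}\label{lemB}
As $\mu\to0$, $B_\mu$ converges strongly to a bounded self-adjoint operator $B_0$. For $n$ sufficiently large, $\ip{v}{B_0v}\leq\kappa^{-1}\norm{v}^2$ for all $v\in\cH_1$ supported in $\{\abs{k}\geq n+1\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemSym} and dominated convergence, $(g+\mu\beta)^{-1}\to g^{-1}$ in $L^{7/4}([-\pi,\pi]^d)$. By the Hausdorff--Young inequality the convolution kernel of $\Gamma_\mu$ converges in $\ell^{7/3}$. Since $w^{1/2}\in\ell^{14}$, $B_\mu v$ converges in $\ell^2$ for finitely supported $v$. The $B_\mu$ are uniformly bounded by~\eqref{Bmu}, so they converge strongly.

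Let $f$ be smooth with compact support in $\{r>n\}$. Let $\psi=D^{-1}f$, the convolution of $f$ with a multiple of $\alpha\cdot x/\abs{x}^d$. Then~\eqref{hardy0} and~\eqref{oned} apply to $\psi$. Take $t_0=\log n$, multiply~\eqref{oned} by $\e^{t_0-t}$, and integrate over $t>t_0$. Together with~\eqref{hardy0} this gives
\[
\int r\abs{f}^2\di x\geq\int_{r>n}\vartheta\frac{\abs{\psi}^2}{r}\di x,\qquad\vartheta=\kappa^2+\frac{n}{5r}.
\]
Since $\kappa^2/\vartheta\leq1-n/(6r)$ for $r>n$, we obtain
\[
\abs{\ip{f}{D^{-1}f}}\leq\frac1{2\kappa}\int_{r>n}\vartheta\frac{\abs{\psi}^2}{r}\di x+\frac\kappa2\int\frac{r\abs{f}^2}{\vartheta}\di x\leq\frac1\kappa\int\Bigl(r-\frac n{12}\Bigr)\abs{f}^2\di x .
\]
By mollification this extends to the step function $f=w^{1/2}v$, if $v$ has finite support in $\{\abs{k}\geq n+1\}$. As $\widehat f$ is bounded and $1/\abs{\xi}$ is locally integrable, $\ip{f}{(D+\mu\beta)^{-1}f}\to\ip{f}{D^{-1}f}$. Letting $\mu\to0$ in~\eqref{unit} we get
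\[
\ip{v}{B_0v}\leq\frac1\kappa\sum_k\Bigl(\abs{k}+4-\frac n{12}\Bigr)w(k)\abs{v(k)}^2 .
\]
Since $1/w(k)=\abs{k}+O(1)$ for large $\abs{k}$, the claim follows for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thmE}}]
By Lemma~\ref{lemB} and the min-max principle, the spectrum of $B_0$ in $(1/\kappa,\infty)$ consists of finitely many eigenvalues. Define
\[
\cE=\{\nu\in(0,\kappa):1/\nu\in\sigma(B_0)\}.
\]

(i) Let $\nu\in(0,\kappa)\setminus\cE$. We claim that $1-\nu B_\mu$ has a uniformly bounded inverse for small $\mu$. Otherwise there are $\mu_j\to0$ and unit vectors $v_j$ with $(1-\nu B_{\mu_j})v_j\to0$. Every weak limit point of $v_j$ lies in $\ker(1-\nu B_0)=\{0\}$, so $v_j\to0$ weakly. Multiplication by $(1+\abs{k})^{-1}$ is compact, so~\eqref{Bmu} gives the contradiction $1=\lim_j\nu\ip{v_j}{B_{\mu_j}v_j}\leq\nu/\kappa$.

Take $m=1$ and $z=0$. We saw after~\eqref{BS} that $0\notin\sigma(H)$. Let $w_h$ be the step function on the mesh $h\bZ^d$ with values $w(k)/h$. Then $w_h\leq C/\ell_h$, and $W_h=-\nu w_h$ satisfies~\eqref{A2}. By scaling, $w_h^{1/2}G_hw_h^{1/2}$ is unitarily equivalent to $B_h\oplus0$. So $R_h(0)$ exists for small $h$, and
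\[
R_h(0)=G_h+\nu G_hw_h^{1/2}\bigl(1-\nu w_h^{1/2}G_hw_h^{1/2}\bigr)^{-1}w_h^{1/2}G_h .
\]
Since $\ell_h^{-1/2}\leq\min\{1+r^{-1/2},h^{-1/2}\}$, Lemma~\ref{lemHardy} and Proposition~\ref{propFree} show that $\ell_h^{-1/2}G_h\ell_h^{-1/2}$ is uniformly bounded. Hence so is $\ell_h^{-1/2}R_h(0)\ell_h^{-1/2}$, which implies~\eqref{stab}. Now Lemma~\ref{lemConv}, \eqref{Trho}, and Lemma~\ref{lemT}(ii) give~\eqref{main} for all $m$ and $K$.

(ii) Let $\nu B_0v=v\neq0$. By~\eqref{Bmu}, the sequences $\nu\Gamma_\mu w^{1/2}v$ are bounded in $\ell^2$ with the weight $(\abs{k}+4)^{-1}$. A weak limit point $u$ as $\mu\to0$ satisfies $w^{1/2}u=v$ and $D_1u=\nu wu$ pointwise. Regard $u$ as a step function, and put $\Phi(s)=s^{-1}\int_{\abs{x}<s}\abs{u}^2$. This function is continuous, it is positive for $s\geq s_0$ with some $s_0$, and it tends to zero as $s\to\infty$. Let $s_j$ minimize $\Phi$ over $[s_0,j]$. Then $s_j\to\infty$.

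For $h=1/s_j$ let $u_h$ be the multiple of $u(\,\cdot\,/h)$ with norm one on the unit ball. By the choice of $s_j$,
\[
\int_{r<\rho}\abs{u_h}^2\di x\geq\rho,\qquad s_0h\leq\rho\leq1 .
\]
Let $\chi_0$ be the step function of cell averages of $\chi$. Since $(D_h+V_h)u_h=0$, the functions $f_h=(H_h-\I)\chi_0u_h$ are uniformly bounded in $\cH$. We have $\chi_0u_h=R_h(\I)f_h$. For fixed small $\rho$ and large $j$, \eqref{Rw} therefore gives
\[
\rho^{1/2}\leq\norm{\mathbf 1_{\{r<\rho\}}R_h(\I)f_h}\leq C\rho\Lambda(\rho)+C\norm{R_h(\I)-R(\I)}.
\]
As $\rho\Lambda(\rho)=o(\rho^{1/2})$, the last norm stays bounded away from zero along $h=1/s_j$. By Lemma~\ref{lemT}(i), convergence fails for every non-real $z$.

(iii) If $w$ is replaced by zero on $\{\abs{k}<n+1\}$, then $B_0\leq1/\kappa$ by Lemma~\ref{lemB}, so $\cE=\emptyset$. For the other claim, \eqref{symbols} gives $\beta g+g\beta=2s$ with $s=\sum_js_j$. Hence $\beta g^{-1}+g^{-1}\beta=2sg^{-2}>0$ for $\xi\neq0$. Let $v$ be a unit vector supported at $k=0$ with $\beta v=v$. Then
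\[
\ip{v}{B_0v}=\frac{w(0)}{(2\pi)^d}\int_{[-\pi,\pi]^d}s\,\abs{g^{-1}v(0)}^2\di\xi,
\]
which exceeds $1/\kappa$ if $w(0)$ is large. In that case $\cE\neq\emptyset$.
\end{proof}

\begin{remark}\label{remopen}
Let $d=3$ and $g=g^{\rm s}$, with $w(k)=1/\abs{k}$ for $k\neq0$ and $w(0)=0$. The average of $\abs{x}$ over the $k$'th unit cell is at most $(\abs{k}^2+\frac14)^{1/2}$. So~\eqref{dhardy}, with the halved constant from Proposition~\ref{propFree}, gives $B_0\leq\frac12\sqrt5+1+12^{-1/2}<2.41$. Hence there is no exceptional coupling in $(0,0.41]$. We do not know whether $\cE$ is empty for this $w$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADV} N.~Arrizabalaga, J.~Duoandikoetxea, and L.~Vega, Self-adjoint extensions of Dirac operators with Coulomb type singularity, \emph{J. Math. Phys.} \textbf{54} (2013), 041504.

\bibitem{CGJ1} H.~Cornean, H.~Garde, and A.~Jensen, Norm resolvent convergence of discretized Fourier multipliers, \emph{J. Fourier Anal. Appl.} \textbf{27} (2021), article 71.

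\bibitem{CGJ2} H.~Cornean, H.~Garde, and A.~Jensen, Discrete approximations to Dirac operators and norm resolvent convergence, \emph{J. Spectr. Theory} \textbf{12} (2022), 1589--1622; arXiv:2203.07826.

\bibitem{DR} J.~Derezi\'nski and B.~Ruba, Holomorphic family of Dirac--Coulomb Hamiltonians in arbitrary dimension, \emph{Ann. Henri Poincar\'e} \textbf{25} (2024).

\bibitem{ELS} M.~J.~Esteban, M.~Lewin, and \'E.~S\'er\'e, Domains for Dirac--Coulomb min-max levels, \emph{Rev. Mat. Iberoam.} \textbf{35} (2019), 877--924; arXiv:1702.04976.

\bibitem{EL} M.~J.~Esteban and M.~Loss, Self-adjointness for Dirac operators via Hardy--Dirac inequalities, \emph{J. Math. Phys.} \textbf{48} (2007), 112107.

\bibitem{Ka} T.~Kato, Holomorphic families of Dirac operators, \emph{Math. Z.} \textbf{183} (1983), 399--406.

\bibitem{MP} P.~Miranda and D.~Parra, Continuum limit for a discrete Hodge--Dirac operator on square lattices, arXiv:2304.00153.

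\bibitem{Mu} D.~M\"uller, Minimax principles, Hardy--Dirac inequalities, and operator cores for two and three dimensional Coulomb--Dirac operators, \emph{Doc. Math.} \textbf{21} (2016), 1151--1169.

\bibitem{Na} S.~Nakamura, Remarks on discrete Dirac operators and their continuum limits, \emph{J. Spectr. Theory} \textbf{14} (2024), 255--269.

\bibitem{NT} S.~Nakamura and Y.~Tadano, On a continuum limit of discrete Schr\"odinger operators on square lattice, \emph{J. Spectr. Theory} \textbf{11} (2021), 355--367.

\bibitem{Ne} G.~Nenciu, Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms, \emph{Comm. Math. Phys.} \textbf{48} (1976), 235--247.

\bibitem{Ni} M.~Niwi\'nski, Spectral theory and continuum norm resolvent convergence of a one-sided discrete Dirac-type operator, arXiv:2611.00820.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

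\bibitem{SU1} K.~M.~Schmidt and T.~Umeda, Continuum limits for discrete Dirac operators on 2D square lattices, arXiv:2109.04052.

\bibitem{SU2} K.~M.~Schmidt and T.~Umeda, On the resolvent convergence of discrete Dirac operators on 3D cubic lattices, arXiv:2507.01443.

\bibitem{Sch} U.-W.~Schmincke, Essential selfadjointness of Dirac operators with a strongly singular potential, \emph{Math. Z.} \textbf{126} (1972), 71--81.

\bibitem{Th} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{We} J.~Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer, 1987.

\bibitem{Wu} R.~W\"ust, Dirac operations with strongly singular potentials, \emph{Math. Z.} \textbf{152} (1977), 259--271.

\end{thebibliography}
\end{document}
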